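\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\bu}{\bullet}
\newcommand{\hk}{{\hat k}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{Stokes Phenomenon, Shifted Yangians and Twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Xu showed that the formal solution of the quantum confluent hypergeometric equation is an ordered product of Yangian Lax matrices. We extend this to Knizhnik--Zamolodchikov type equations with poles of arbitrary order and arbitrary unramified irregular type, where a shifted Yangian replaces the Yangian. For the orthogonal and symplectic Lie algebras we obtain twisted Yangians. When the leading term is regular, we also express the Stokes matrices by infinite products of the Lax matrices, with no smallness assumption on the parameters.
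\end{abstract}

\section{Introduction}

Fix a complex number $\hbar\neq0$ and integers $\nu\ge2$, $r\ge1$. We study the $\nu\times\nu$ system
\begin{equation}\label{sys}
F'(z)=A(z)F(z),\qquad
A(z)=\sum_{a=0}^{r-1}A^{(a)}z^a-\frac{\hbar\mathbf E}{z}+\sum_w\sum_{a=1}^{\ell_w}\frac{A^{(w,a)}}{(z-w)^a}.
\end{equation}
Here $A^{(r-1)}=u=\diag(u_1,\dots,u_\nu)$ has scalar entries, $w$ runs over a finite set of nonzero points, and we put $\ell=\sum_w\ell_w$. The other matrix entries generate an algebra $\U$ with the defining relations
\begin{equation}\label{gaudin}
[A_{ij}(z_1),A_{st}(z_2)]=\hbar(\delta_{sj}\Delta_{it}-\delta_{it}\Delta_{sj}),\qquad
\Delta=\frac{A(z_1)-A(z_2)}{z_1-z_2}.
\end{equation}
They express the flatness of the irregular Knizhnik--Zamolodchikov (KZ) connection, cf.\ \cite{Re,FR}. By partial fractions, $\U$ is a tensor product. One factor is $U(\gl_\nu)$, generated by the entries $e_{ij}$ of $\mathbf E$. Each $w$ contributes the enveloping algebra of a truncated current algebra. The polynomial part $A^+(z)$ contributes an algebra $\U^+$ with relations
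\begin{equation}\label{plus}
[A^{(a)}_{ij},A^{(b)}_{st}]=\hbar\big(\delta_{sj}A^{(a+b+1)}_{it}-\delta_{it}A^{(a+b+1)}_{sj}\big),\qquad A^{(a)}=0\ \text{ for }a\ge r.
\end{equation}
We grade $\U$ by giving $A_{ij}$ the weight $\varepsilon_i-\varepsilon_j$.

For $r=1$ and $\ell=0$, \eqref{sys} is the quantum confluent hypergeometric system. Its Stokes matrices realize $U_q(\gl_\nu)$ \cite{Xu1}. Tang and Xu \cite{TX} proved that, for distinct $u_i$ and $\hbar\notin\mathbb Q$, its formal solution is generated by representations of the Yangian of $\gl_{\nu-1}$. They asked which algebra plays this role for poles of higher order, and they predicted twisted Yangians in types B, C and D. Later Xu \cite{Xu2} treated arbitrary $r$, with $\ell=0$ and distinct $u_i$. He constructed the formal solution, showed that the irregular type is central, and proved exchange relations for the Stokes matrices. We know of no earlier answer to the two questions of \cite{TX}, and they are the subject of this paper.

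\subsection{Formal Solutions and Shifted Yangians}

Let $P$ be the flip operator and $R(\lambda)=\lambda+\hbar P$. The Yangian relation is
\begin{equation}\label{RTT}
R(\lambda_1-\lambda_2)T_1(\lambda_1)T_2(\lambda_2)=T_2(\lambda_2)T_1(\lambda_1)R(\lambda_1-\lambda_2).
\end{equation}
For $n\ge0$, let $\W$ be the Weyl algebra generated by the entries of a $\nu\times n$ matrix $Y$ and an $n\times\nu$ matrix $X$, with $[Y_{i\alpha},X_{\beta j}]=\hbar\delta_{ij}\delta_{\alpha\beta}$. Put
\begin{equation}\label{L}
L(\lambda)=\lambda J+M=\begin{pmatrix}\lambda-\hbar\mathbf E+YX&Y\\X&1\end{pmatrix}.
\end{equation}
Given an index, or a set of indices, $k$, we write $\hk$ for its complement in $\{1,\dots,\nu\}$ and $\bu$ for its complement among all $\nu+n$ indices of $L$.

\begin{thm}\label{main}
Let $u_1,\dots,u_\nu$ be distinct. For every $\hbar\ne0$, the system \eqref{sys} has a unique formal solution over $\U$ of the form
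\[
\hat F(z)=\Big(1+\sum_{p\ge1}H_pz^{-p}\Big)\e^{Q(z)}z^{m},\qquad Q=\diag(Q_k),\quad m=\diag(m_k),
\]
where the $Q_k$ are polynomials with central coefficients and no constant term, and the $(H_p)_{kk}$ have weight zero. The last condition can be dropped if $\hbar\notin\mathbb Q$.

Put $N=(\nu-1)r+\nu\ell$ and $n=N-\nu+1$. For each $k$ there are an explicit embedding
\[
\U\hookrightarrow\mathcal P_k=U(\gl_\nu)\otimes\W\otimes\mathbb C[q^{(0)},\dots,q^{(r-2)}]
\]
and a constant invertible $N\times N$ matrix $C_\bu$ such that $m_k=M_{kk}$ and
\begin{equation}\label{prod}
(H_p)_{\hk k}=(\Psi_p)_\hk,\qquad (H_p)_{kk}=-\tfrac1pM_{k\bu}\Psi_p,\qquad
\Psi_p=T_k(p-1)\cdots T_k(1)\,C_\bu^{-1}M_{\bu k}.
\end{equation}
Here
\begin{equation}\label{Tk}
T_k(\lambda)=C_\bu^{-1}\Big((\lambda-m_k+\hbar)J_{\bu\bu}+M_{\bu\bu}-\frac{M_{\bu k}M_{k\bu}}{\lambda}\Big),
\end{equation}
and $T_k(\lambda)$ satisfies the Yangian relation \eqref{RTT}.
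\end{thm}

For $r=1$ and $\ell=0$ we have $n=0$ and $C_\bu=u_k-u_{\hk\hk}$, and \eqref{prod}, \eqref{Tk} are the formulas of the main theorem of \cite{TX}. For $\ell=0$ the first paragraph is essentially due to Xu \cite{Xu2}, after $z\mapsto1/z$ and a change of signs. The second paragraph is the new part.

\begin{rmk}
The first $\nu-1$ diagonal entries in the Gauss decomposition of $C_\bu T_k(\lambda)$ begin with $\lambda$, and the others begin with $1$. So $C_\bu T_k$ is a Lax matrix of an antidominantly shifted Yangian of $\gl_N$, in the presentation of \cite{FPT}.
\end{rmk}

The coefficients $H_p$ lie in $\U$, but for $r\ge2$ the entries of $T_k$ lie in the larger algebra $\mathcal P_k$. One would prefer a Lax matrix over $\U$ itself. The next result rules this out already in the classical limit. Let $\ell=0$. Let $\mathcal K$ be the field of rational functions in the coefficients of $A(z)$, with the Poisson bracket $\hbar^{-1}[\ ,\ ]$ given by \eqref{gaudin}. The characteristic polynomial $\chi$ of the classical limit of $T_k(\lambda)$ has coefficients in $\mathcal K[\lambda^{\pm1}]$.

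\begin{pro}\label{nogo}
If $r\ge2$, no matrix over $\mathcal K((\lambda^{-1}))$ with characteristic polynomial $\chi$ satisfies the Poisson version of \eqref{RTT}.
\end{pro}

\subsection{Arbitrary Irregular Types}

Let $\ell=0$ and allow the $u_i$ to coincide. Take any polynomials $q_i=u_iz^{r-1}+\cdots$, not all equal, ordered so that equal ones are adjacent. Let $Q_i=\int_0^zq_i$. Consider the graded $\U^+$-module generated by a vector $\mathbf 1$ subject to
\begin{equation}\label{hw}
A^+_{ij}(z)\mathbf 1=0\quad(i<j),\qquad A^+_{ii}(z)\mathbf 1=q_i(z)\mathbf 1,
\end{equation}
and let $V_q$ be its quotient by the largest proper graded submodule. It is the analog for $\U^+$ of the singularity modules of \cite{FR,CFRW}.

Now let $k$ denote a maximal set of indices with the same polynomial $q_k$. The recursive matrix becomes
\begin{equation}\label{calT}
\mathcal T_k(\lambda)=C_\bu^{-1}\big(L_{\bu\bu}(\lambda)-M_{\bu k}L_{kk}(\lambda)^{-1}M_{k\bu}\big).
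\end{equation}
The entries of $M_{kk}$ will turn out to act on the modules $V$ below. We call $v\in V^k=V\otimes\mathbb C^{|k|}$ \emph{admissible with exponent $\mu$} if $L_{kk}(-\mu)v=0$ and $L_{kk}(p-\mu)$ is invertible on $V^k$ for all integers $p\ge1$. We look for solutions
\begin{equation}\label{ansatz}
\e^{Q_k(z)}z^\mu\Big(v+\sum_{p\ge1}f_pz^{-p}\Big),\qquad f_p\in V^\nu,
\end{equation}
and show that they are given by
\begin{equation}\label{prod2}
\begin{gathered}
(f_p)_\hk=(\Psi_p)_\hk,\qquad (f_p)_k=-L_{kk}(p-\mu)^{-1}M_{k\bu}\Psi_p,\\
\Psi_p=\mathcal T_k(p-1-\mu)\cdots\mathcal T_k(1-\mu)\,C_\bu^{-1}M_{\bu k}v.
\end{gathered}
\end{equation}

\begin{thm}\label{nested}
Let $\hbar\notin\mathbb Q$ and $V=V_0\otimes V_q$, where $V_0$ is a finite-dimensional rational representation of $\mathrm{GL}_\nu$. Then $V^k$ is spanned by admissible vectors, and each of them determines a unique formal solution \eqref{ansatz} of \eqref{sys}.

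Moreover, $V$ is a subquotient, as a $\U$-module, of a module over $U(\gl_\nu)\otimes\W$. The solution is the image of the one given by \eqref{prod2} for a lift of $v$. The matrix $\mathcal T_k(\lambda)$ has size $N=\sum_{i\notin k}\deg(Q_i-Q_k)$ and satisfies \eqref{RTT}.
\end{thm}

\subsection{Classical Lie Algebras and Twisted Yangians}

Let $G$ be a constant invertible matrix with $G^\top=\epsilon G$, $\epsilon=\pm1$, which commutes with $u$. The entries of $\mathbf K=\mathbf EG-G\mathbf E^\top$ span $\mathfrak g=\mathfrak o_\nu$ or $\mathfrak{sp}_\nu$. For a matrix $Z$ put
\[
\Theta^\pm_{ijst}(Z)=G_{sj}Z_{it}-G_{it}Z_{sj}\pm(G_{is}Z_{jt}-G_{tj}Z_{si}),
\]
so that $[K_{ij},K_{st}]=\Theta^-_{ijst}(\mathbf K)$. For odd $r$ consider
\begin{equation}\label{twsys}
GF'=A(z)F,\qquad A(z)=\sum_{a=0}^{r-1}A^{(a)}z^a-\frac{\hbar\mathbf K}z,\qquad A^{(r-1)}=uG.
\end{equation}
The entries of the $A^{(a)}$ commute with those of $\mathbf K$ and obey the twisted current relations
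\begin{equation}\label{twrel}
(A^{(a)})^\top=(-1)^a\epsilon A^{(a)},\qquad
[A^{(a)}_{ij},A^{(b)}_{st}]=\hbar\,\Theta^{\pm}_{ijst}(A^{(a+b+1)}),\quad \pm=(-1)^a.
\end{equation}
For $r=1$ this includes the systems proposed in \cite[\S1.3]{TX}, up to a constant gauge transformation. With $R'(\lambda)=\lambda-\hbar\sum_{i,j}E_{ij}\otimes E_{ij}$, the relation of the extended twisted Yangian is the reflection equation
\begin{equation}\label{RE}
R(\lambda_1-\lambda_2)S_1(\lambda_1)R'(\lambda_1+\lambda_2)S_2(\lambda_2)=S_2(\lambda_2)R'(\lambda_1+\lambda_2)S_1(\lambda_1)R(\lambda_1-\lambda_2).
\end{equation}

Assume that $u$ is not scalar, and let $k$ be the set of indices of one eigenvalue $u_k$. Let $q=u_kz^{r-1}+\cdots$ be an even polynomial and $Q_k=\int_0^zq$. Put $B=z^{1-r}(A-qG)$. We consider modules $V$ on which
\begin{equation}\label{schur}
B_{kk}-B_{k\hk}B_{\hk\hk}^{-1}B_{\hk k}\equiv0\pmod{z^{-r}}.
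\end{equation}
This holds automatically if $r=1$. In general it is necessary for a formal solution $\hat H\e^{Q_k}z^\Lambda$ with $\hat H_k=1+O(z^{-1})$ to exist, since such a solution has $B\hat H=O(z^{-r})$.

\begin{thm}\label{twisted}
Put $N=(\nu-|k|)r$ and $n=(\nu-|k|)(r-1)$. There are a Weyl algebra $\W$, a matrix $L(\lambda)=\lambda J+M$ of size $\nu+n$ over $\mathcal P=U(\mathfrak g)\otimes\W$, and a constant invertible $N\times N$ matrix $C_\bu=\epsilon C_\bu^\top$ with the following properties.
\begin{enumerate}
\item Every module $V$ satisfying \eqref{schur} embeds in a $\mathcal P$-module. Each admissible $v\in V^k$ determines a unique formal solution \eqref{ansatz} of \eqref{twsys}, and it is given by \eqref{calT}, \eqref{prod2}.
\item The matrix $C_\bu\mathcal T_k\big(\lambda+\frac\hbar2(|k|-n-\epsilon)\big)$ satisfies \eqref{RE}.
\item If $r=1$, $\nu\ge3$, $\hbar\notin\mathbb Q$ and $\dim V<\infty$, then $V^k$ is spanned by admissible vectors.
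\end{enumerate}
\end{thm}

For $r=1$ we have $\W=\mathbb C$, $L(\lambda)=\lambda G-\hbar\mathbf K$ and $C_\bu=((u_k-u)G)_{\hk\hk}$. The matrix in part 2 is then that of Olshanski's centralizer construction for the twisted Yangian of $\mathfrak o_{\nu-|k|}$ or $\mathfrak{sp}_{\nu-|k|}$, up to a normalizing series \cite{Ol}, \cite[Chapter 2]{Mo}. This confirms the prediction of \cite{TX}.

\subsection{Stokes Matrices as Infinite Products}

We return to Theorem \ref{main}. Let $V$ be a graded $\U$-module with finite-dimensional weight spaces. Assume that the coefficients of the $Q_i$ act by scalars, and that each $m_i$ acts by a scalar on each weight space. For $\ell=0$ the modules $V_0\otimes V_q$ are examples. The system splits into finite-dimensional ones, so its Stokes matrices $S_{[\tau]}$ are defined in the usual way; see Section \ref{stokessec}.

We use Lindel\"of's generalized limit \cite{Ha},
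\[
\Lim_p a_p=\lim_{\delta\to0^+}\sum_{p\ge p_0}\big(p^{-\delta p}-(p+1)^{-\delta(p+1)}\big)a_p .
\]
It does not depend on $p_0\ge1$, and it equals the ordinary limit whenever that exists.

\begin{thm}\label{stokes}
Let $j\ne k$ and $(u_k-u_j)\e^{\ii r\tau}>0$. Suppose that no other $u_l$ lies on the segment $[u_j,u_k]$. For large $p$ let $z_p$ be the root of $z(Q_k-Q_j)'(z)=p$ with $\arg z_p\to\tau$. Then, on each weight space of $V$,
\[
\frac{(S_{[\tau]})_{jk}}{2\pi\ii}=\Lim_p\sqrt{\frac{rp}{2\pi}}\;\frac{\e^{Q_k(z_p)-Q_j(z_p)}}{z_p^{\,p}}\;z_p^{-m_j}\big(T_k(p-1)\cdots T_k(1)C_\bu^{-1}M_{\bu k}\big)_j\,z_p^{m_k}.
\]
If $r=1$ and $u_j$ is strictly closer to $u_k$ than every other $u_l$, the ordinary limit exists.
\end{thm}

For $r=1$, the corresponding product in \cite{TX} is shown to converge under smallness assumptions on $\hbar$ and on $u_j-u_k$, and is otherwise defined by analytic continuation. Theorem \ref{stokes} needs neither.

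\medskip
We do not treat ramified irregular types. In the twisted case we do not treat even $r$ or non-even $q$. Nor do we derive the exchange relations of \cite{Xu1,Xu2} from \eqref{RTT}.

Section \ref{lax} collects the facts we need about linear Lax matrices. Section \ref{diff} turns a differential system into a difference system of first order. Section \ref{osc} realizes the coefficient algebras by oscillators. Section \ref{stokessec} relates Stokes matrices to late coefficients, and Section \ref{proofs} proves the results above. The passage from a Gaudin type matrix to a Yangian one is a form of spectral duality; see \cite{MTV} for simple poles and \cite{VY} for oscillator realizations at irregular singularities.

\section{Linear Lax Matrices}\label{lax}

The matrix \eqref{L} is a known oscillator Lax matrix \cite{BFLMS}, and Lemma \ref{olsh} is Olshanski's argument \cite{Ol,Mo}. We give the proofs because $J$ is degenerate. Entrywise, \eqref{RTT} reads
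\begin{equation}\label{RTTe}
(\lambda_1-\lambda_2)[T_{ij}(\lambda_1),T_{st}(\lambda_2)]=\hbar\big(T_{sj}(\lambda_2)T_{it}(\lambda_1)-T_{sj}(\lambda_1)T_{it}(\lambda_2)\big),
\end{equation}
and \eqref{RE} reads
\begin{align}
(\lambda_1^2-\lambda_2^2)[S_{ij}(\lambda_1),S_{st}(\lambda_2)]={}&-\hbar(\lambda_1+\lambda_2)\big(S_{sj}(\lambda_1)S_{it}(\lambda_2)-S_{sj}(\lambda_2)S_{it}(\lambda_1)\big)\notag\\
&+\hbar(\lambda_1-\lambda_2)\big(S_{is}(\lambda_1)S_{jt}(\lambda_2)-S_{si}(\lambda_2)S_{tj}(\lambda_1)\big)\label{REe}\\
&+\hbar^2\big(S_{si}(\lambda_1)S_{jt}(\lambda_2)-S_{si}(\lambda_2)S_{jt}(\lambda_1)\big).\notag
\end{align}

\begin{lem}\label{linear}
(a) The matrix \eqref{L} satisfies \eqref{RTT}.

(b) Let $\Omega=-\epsilon\Omega^\top$ be a constant invertible $n\times n$ matrix. Let the entries of the $\nu\times n$ matrix $Y$ commute with those of $\mathbf K$ and satisfy $[Y_{i\alpha},Y_{j\beta}]=\hbar G_{ij}\Omega_{\alpha\beta}$. Put
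\begin{equation}\label{Ltw}
L(\lambda)=\lambda J+M=\begin{pmatrix}\lambda G-\hbar\mathbf K-\epsilon Y\Omega^{-1}Y^\top&Y\\-\epsilon Y^\top&\Omega\end{pmatrix}.
\end{equation}
Then $L(\lambda-\frac\hbar2(n+\epsilon))$ satisfies \eqref{RE}.
\end{lem}

\begin{proof}
(a) By \eqref{RTTe}, the claim is equivalent to
\begin{equation}\label{MM}
[M_{ij},M_{st}]=\hbar(J_{it}M_{sj}-J_{sj}M_{it})
\end{equation}
for all indices. This follows from the Leibniz rule and the identities
\[
[(YX)_{ij},Y_{s\alpha}]=-\hbar\delta_{sj}Y_{i\alpha},\qquad[(YX)_{ij},X_{\alpha t}]=\hbar\delta_{it}X_{\alpha j}.
\]

(b) Let $J^\top=\epsilon J$ be constant and $\Phi^\top=-\epsilon\Phi$. Substitute $S=(\lambda+c)J+\Phi$ in \eqref{REe}, and put $\Sigma=J_{is}\Phi_{jt}+J_{jt}\Phi_{is}$. The three brackets on the right are
\[
(\lambda_1-\lambda_2)(J_{sj}\Phi_{it}-J_{it}\Phi_{sj}),\qquad(\lambda_1+\lambda_2+2c)\Sigma,\qquad\epsilon(\lambda_1-\lambda_2)\Sigma.
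\]
So for $c=-\epsilon\hbar/2$, equation \eqref{RE} is equivalent to
\begin{equation}\label{PP}
[\Phi_{ij},\Phi_{st}]=-\hbar\,\Theta^-_{ijst}(\Phi),\qquad\text{with $J$ in place of $G$}.
\end{equation}
Let $Z=-\epsilon Y\Omega^{-1}Y^\top$. The relations for $Y$ give
\[
Z^\top=-\epsilon Z+\hbar nG^\top,\qquad[Z_{ij},Y_{s\beta}]=-\hbar(G_{sj}Y_{i\beta}-G_{is}Y_{j\beta}).
\]
The second identity implies $[Z_{ij},Z_{st}]=-\hbar\Theta^-_{ijst}(Z)$. Since $\Theta^\pm(G)=0$, the matrix $\Phi=M-\frac{\hbar n}2J$ satisfies $\Phi^\top=-\epsilon\Phi$ and \eqref{PP}.
\end{proof}

Write $|L|(\lambda)=L_{\bu\bu}-L_{\bu k}L_{kk}^{-1}L_{k\bu}$ for the Schur complement.

\begin{lem}\label{olsh}
Suppose that $L$ and $L_{kk}$ are invertible as Laurent series in $\lambda^{-1}$. If $L$ satisfies \eqref{RTT}, so does $|L|$. If $L$ satisfies \eqref{RE}, so does $|L|(\lambda+\frac\hbar2|k|)$.
\end{lem}

\begin{proof}
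Let $L$ have size $d$. Inverting \eqref{RTT} and conjugating by $P$ shows that $L(-\lambda)^{-1}$ satisfies \eqref{RTT}. Likewise $L(\frac{\hbar d}2-\lambda)^{-1}$ satisfies \eqref{RE} if $L$ does, because $R'(x)R'(\hbar d-x)=x(\hbar d-x)$ is scalar. By \eqref{RTTe} and \eqref{REe}, both relations pass to principal submatrices. Now $(L^{-1})_{\bu\bu}=|L|^{-1}$. Inverting once more, in size $d-|k|$, proves the lemma.
\end{proof}

The lemma applies to \eqref{L} and \eqref{Ltw}. Indeed, eliminating the constant lower right block leaves $\lambda-\hbar\mathbf E$ or $\lambda G-\hbar\mathbf K$, and $J_{kk}$ is invertible in all our applications. Note also that \eqref{RTT} is preserved by left multiplication by a constant matrix.

\section{The Associated Difference Systems}\label{diff}

\subsection{Linearization}

No commutation relations are used in this section. Let $G$ be constant, invertible and block diagonal with respect to $k,\hk$; for \eqref{sys} take $G=1$. For each $\alpha\in\hk$ fix an integer $d_\alpha\ge1$, together with a column and a row of length $\nu$,
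\[
\by_\alpha(z)=\sum_{a<d_\alpha}y_\alpha^{(a)}z^{-a},\qquad\bx_\alpha(z)=\sum_{a<d_\alpha}x_\alpha^{(a)}z^{-a},
\]
with entries in an algebra $\mathcal P$. They form matrices $\by$ and $\bx$. We assume that $y^{(0)}_\alpha$ is the $\alpha$-th unit vector and that $x^{(0)}=\Gamma\,(y^{(0)})^\top$, where $\Gamma$ is constant and invertible. We also assume that $\Gamma$ is diagonal unless all $d_\alpha$ are equal. Put $d=\diag(d_\alpha)$, and suppose that
\begin{equation}\label{form}
A(z)=q(z)G+\frac{A^{(-1)}}z+[\by z^{d-1}\bx]_++\eta(z-D)^{-1}\xi .
\end{equation}
Here $[\ ]_+$ is the polynomial part, $q$ is a polynomial with central coefficients, and $D$ is constant and invertible.

Put $\lambda=-z\,d/dz$. Then $\e^{\int q}f$ solves $GF'=AF$ if and only if $\mathcal Df=0$, where $\mathcal D=\lambda G+z(A-qG)$. Introduce
\[
\phi_{\alpha,b}=[z^b\bx_\alpha]_+f\quad(0\le b<d_\alpha),\qquad\psi=(z-D)^{-1}D\xi f .
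\]
Thus $\phi_{\alpha,0}=(\Gamma f_\hk)_\alpha$, and
\begin{equation}\label{aux}
\phi_{\alpha,b}-x^{(b)}_\alpha f=z\phi_{\alpha,b-1},\qquad\psi+\xi f=zD^{-1}\psi .
\end{equation}
Let $\Xi$ be the column formed by $f$, the $\phi_{\alpha,b}$ with $b\ge1$, and $\psi$. Let $Y$ consist of the columns $Y_{(\alpha,b)}=y_\alpha^{(d_\alpha-b)}$ and of $\eta$. Let $X$ consist of the rows $X_{(\alpha,b)}=-x_\alpha^{(b)}$ and of $\xi$. We have
\[
[\by z^{d-1}\bx]_+f=\sum_{\alpha,a}y_\alpha^{(a)}\phi_{\alpha,d_\alpha-1-a},\qquad z\eta(z-D)^{-1}\xi f=\eta\xi f+\eta\psi .
\]
Multiply the first identity by $z$ and apply \eqref{aux} to its terms with $a\ge1$. This shows that $\mathcal Df=0$ and \eqref{aux} together are equivalent to
\begin{equation}\label{pencil}
L(\lambda)\Xi=zC\Xi,\qquad L(\lambda)=\lambda J+M=\begin{pmatrix}\lambda G+A^{(-1)}+YX&Y\\X&1\end{pmatrix},
\end{equation}
where the constant matrix $C$ is defined by
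\begin{equation}\label{C}
(C\Xi)_k=0,\qquad(C\Xi)_\alpha=-\phi_{\alpha,d_\alpha-1},\qquad(C\Xi)_{(\alpha,b)}=\phi_{\alpha,b-1},\qquad(C\Xi)_\psi=D^{-1}\psi .
\end{equation}
The rows and columns of $C$ with indices in $k$ vanish, and the remaining block $C_\bu$ is invertible.

\begin{pro}\label{recursion}
Let $\tilde V$ be a $\mathcal P$-module and let $v\in\tilde V^k$ be admissible. Then \eqref{prod2} defines a formal solution \eqref{ansatz} with $Q_k=\int_0^zq$.
\end{pro}

\begin{proof}
For $\Xi=\sum_{p\ge0}\Xi_pz^{\mu-p}$, equation \eqref{pencil} says that $C\Xi_0=0$ and $L(p-\mu)\Xi_p=C\Xi_{p+1}$. Take $\Xi_0=(v,0)$. For $p\ge1$ the rows in $k$ express $(\Xi_p)_k$ through $\Psi_p=(\Xi_p)_\bu$. The other rows then give $C_\bu\Psi_1=M_{\bu k}v$ and $\Psi_{p+1}=\mathcal T_k(p-\mu)\Psi_p$.
\end{proof}

\subsection{Descent to the Coefficient Algebra}

\begin{pro}\label{descent}
Assume that the last term of \eqref{form} is absent and that $q$ has complex coefficients. Let $\mathcal B\subset\mathcal P$ be the subalgebra generated by the coefficients of $A$. Then $M_{kk}$ has entries in $\mathcal B$. For every $\mathcal B$-module $V$, each admissible $v\in V^k$ determines a unique formal solution \eqref{ansatz}.
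\end{pro}

\begin{proof}
We work in the rings $\mathcal R_{\mathcal B}=\mathcal B[\lambda]((z^{-1}))\subset\mathcal R_{\mathcal P}$, where $\lambda z=z(\lambda-1)$. The symbol $O$ refers to the order in $z$. By \eqref{form},
\[
\mathcal D_{\hk\hk}=\by_\hk z^d\bx_\hk+O(1)=\by_\hk z^d\big(\Gamma+O(z^{-1})\big).
\]

We claim that $\mathcal D_{\hk\hk}$ is invertible over $\mathcal R_{\mathcal B}$. If all $d_\alpha$ are equal, its leading coefficient is $\Gamma$ and the claim is clear. Otherwise order $\hk$ so that $d_\alpha$ is nonincreasing. Write $\by_\hk=\mathsf L\mathsf U$, with $\mathsf L$ lower unitriangular and $\mathsf U=1+O(z^{-1})$ upper triangular. Then $z^{-d}\mathsf Uz^d=1+O(z^{-1})$, so $\mathcal D_{\hk\hk}=\mathsf Lz^d(\Gamma+O(z^{-1}))$. Factor the last matrix as $\mathsf L'\mathsf U'$ in the same way. We obtain the Gauss decomposition
\[
\mathcal D_{\hk\hk}=(\mathsf Lz^d\mathsf L'z^{-d})(z^d\mathsf U'),
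\]
whose pivots are $z^{d_\alpha}(\Gamma_{\alpha\alpha}+O(z^{-1}))$. Gaussian elimination uses only ring operations and the inverses of these pivots. It therefore stays inside $\mathcal R_{\mathcal B}$, which proves the claim.

Hence $\mathcal Df=0$ is equivalent to $f_\hk=-\mathcal Zf_k$ and $\mathcal Ef_k=0$, where
\[
\mathcal Z=\mathcal D_{\hk\hk}^{-1}\mathcal D_{\hk k},\qquad\mathcal E=\mathcal D_{kk}-\mathcal D_{k\hk}\mathcal Z
\]
have entries in $\mathcal R_{\mathcal B}$. Now $\mathcal D$ arises from $L(\lambda)-zC$ by eliminating the $\phi_{\alpha,b}$, so we may compute $\mathcal Z$ and $\mathcal E$ by eliminating all of $\bu$ at once. Since $(L_{\bu\bu}-zC_\bu)^{-1}=O(z^{-1})$, this gives
\[
\mathcal Z=O(z^{-1}),\qquad\mathcal E=L_{kk}(\lambda)+O(z^{-1}).
\]
So $M_{kk}$ has entries in $\mathcal B$, and $\mathcal Ef_k=0$ can be solved uniquely term by term.
\end{proof}

\section{Oscillator Realizations}\label{osc}

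\subsection{The General Linear Case}

Take $G=1$, $A^{(-1)}=-\hbar\mathbf E$ and $\Gamma=\diag(c_\alpha)$ in \eqref{form}. Let the entries of $X$ and $Y$ be the generators of $\W$. This means
\[
[x^{(b)}_{\alpha j},y^{(a)}_{i\alpha}]=\hbar\delta_{ij}\delta_{a+b,d_\alpha},\qquad[\eta_{i\beta},\xi_{\beta j}]=\hbar\delta_{ij},
\]
and all other commutators vanish. The matrix $L$ in \eqref{pencil} is then \eqref{L}.

\begin{lem}\label{hom}
The matrix \eqref{form} satisfies \eqref{gaudin}.
\end{lem}

\begin{proof}
The relation \eqref{gaudin} holds for $q(z)$ and for $-\hbar\mathbf E/z$. It is additive in summands that commute with each other. So we may check each remaining summand separately.

For $[z^{d_\alpha-1}\by_\alpha\bx_\alpha]_+=\sum_aA^{(a)}z^a$ we have, modulo $z^{-d_\alpha}$,
\[
[A^{(a)}_{ij},\by_{s\alpha}]\equiv\hbar\delta_{sj}z^{-a-1}\by_{i\alpha},\qquad[A^{(a)}_{ij},\bx_{\alpha t}]\equiv-\hbar\delta_{it}z^{-a-1}\bx_{\alpha j}.
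\]
The Leibniz rule gives \eqref{plus}. For $\rho_a=(z_a-D)^{-1}$ we have
\[
[(\eta\rho_1\xi)_{ij},(\eta\rho_2\xi)_{st}]=-\hbar\delta_{sj}(\eta\rho_1\rho_2\xi)_{it}+\hbar\delta_{it}(\eta\rho_1\rho_2\xi)_{sj},
\]
and $\rho_1\rho_2=-(\rho_1-\rho_2)/(z_1-z_2)$.
\end{proof}

\begin{lem}\label{inj}
Let the $u_i$ be distinct. Take $d_\alpha=r$, $c_\alpha=u_\alpha-u_k$ and $q=u_kz^{r-1}+\sum_{a\le r-2}q^{(a)}z^a$ with central indeterminates $q^{(a)}$. Let $D$ have $\nu$ Jordan blocks of size $\ell_w$ for each eigenvalue $w$. Then \eqref{form} defines an embedding $\U\to\mathcal P_k$.
\end{lem}

\begin{proof}
The map is a tensor product, and we treat each factor separately. Each factor of $\U$ is spanned by ordered monomials in its generators. So it suffices to show that the images of the generators have algebraically independent symbols, for a filtration with commutative associated graded ring.

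For $\U^+$, give $y^{(c)}$, $x^{(c)}$ and $q^{(r-1-c)}$ degree $c$. Then
\[
A^{(r-1-c)}=q^{(r-1-c)}+y^{(c)}x^{(0)}+y^{(0)}x^{(c)}+\cdots,
\]
where the dots involve only variables of smaller degree. The displayed linear part takes every $\nu\times\nu$ matrix as a value. So the symbols define a surjective polynomial map, and they are algebraically independent.

At a pole $w$, give all oscillators degree one. In terms of $\nu\times\nu$ blocks, $A^{(w,a)}=\sum_b\eta_b\xi_{b+a-1}$. Setting $\eta_1=1$ and $\eta_b=0$ for $b>1$ shows that this map is surjective as well.
\end{proof}

\begin{lem}\label{fock}
In the setting of Theorem \ref{nested}, take $q=q_k$ and define $c_\alpha,d_\alpha$ by $q_\alpha-q_k=c_\alpha z^{d_\alpha-1}+\cdots$, $c_\alpha\neq0$. There is a graded $\W$-module $\mathcal F$ with a nonzero homogeneous vector $\mathbf 1$ satisfying \eqref{hw}, such that $M_{kk}$ is diagonalizable on $(V_0\otimes\mathcal F)^k$ with eigenvalues in $\hbar\mathbb Z$.
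\end{lem}

\begin{proof}
Give $y^{(a)}_{i\alpha}$ the weight $\varepsilon_i-\varepsilon_\alpha$ and $x^{(a)}_{\alpha i}$ the opposite weight. We take $\mathcal F$ to be a tensor product of modules, one for each pair $(i,\alpha)$.

For $i<\alpha$ use the Fock space whose vacuum is killed by the $y^{(a)}_{i\alpha}$. For $i>\alpha$ use the one whose vacuum is killed by the $x^{(a)}_{\alpha i}$. For $i=\alpha$ let $x^{(b)}_{\alpha\alpha}=\hbar\,\partial/\partial y_{\alpha\alpha}^{(d_\alpha-b)}$ act on $\mathbb C[y^{(a)}_{\alpha\alpha}]\,\e^{\varphi/\hbar}$, where $\varphi$ is the coefficient of $z^{-1}$ in $(q_\alpha-q_k)\log\by_{\alpha\alpha}$. Then
\[
\bx_{\alpha\alpha}\e^{\varphi/\hbar}\equiv z^{1-d_\alpha}(q_\alpha-q_k)\,\by_{\alpha\alpha}^{-1}\,\e^{\varphi/\hbar}\pmod{z^{-d_\alpha}}.
\]
Let $\mathbf 1$ be the product of the vacua and of the vectors $\e^{\varphi/\hbar}$. The $(\alpha,\alpha)$ entry of $[z^{d_\alpha-1}\by_\alpha\bx_\alpha]_+$ multiplies $\mathbf 1$ by $q_\alpha-q_k$. Any other entry $(i,j)$ with $i\le j$ has $i<\alpha$ or $j>\alpha$. It kills $\mathbf 1$, since the two factors in each of its terms commute. This proves \eqref{hw}.

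By \eqref{MM}, the entries of $-M_{kk}/\hbar$ define an action of $\gl_{|k|}$ on $V_0\otimes\mathcal F$ with integral weights. The set $k$ is an interval, so for each $\alpha$ all its elements lie on the same side of $\alpha$. Hence the action preserves polynomial degrees, and $V_0\otimes\mathcal F$ is a sum of finite-dimensional rational representations. On each of them $M_{kk}/\hbar$ is the split Casimir operator for the tensor product with the dual vector representation. That operator is diagonalizable with integer eigenvalues.
\end{proof}

\subsection{The Orthogonal and Symplectic Cases}\label{twosc}

In the setting of Theorem \ref{twisted}, take $A^{(-1)}=-\hbar\mathbf K$, $d_\alpha=r$, $\Gamma=((u-u_k)G)_{\hk\hk}$ and
\[
\bx(z)=\Gamma\,\by(-z)^\top .
\]
Define the block matrix
\[
\Omega_{bb'}=-\epsilon(-1)^b\delta_{b+b',r}\,\Gamma^{-1},\qquad1\le b,b'<r.
\]
Since $r$ is odd and $\Gamma^\top=\epsilon\Gamma$, we have $\Omega^\top=-\epsilon\Omega$ and $\Omega X=-\epsilon Y^\top$. Let $\W$ be the Weyl algebra of Lemma \ref{linear}(b). Explicitly,
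\[
[y^{(a)}_{i\alpha},y^{(b)}_{j\beta}]=\hbar(-1)^aG_{ji}(\Gamma^{-1})_{\alpha\beta}\,\delta_{a+b,r}.
\]

We multiply \eqref{pencil} on the left by $\diag(1,\Omega)$. This changes neither $\mathcal T_k$ nor \eqref{prod2}, and it turns $L$ into \eqref{Ltw}. If $r=1$, then $C_\bu=-\Gamma$. If $r>1$, label the block $\hk$ by $0$. The nonzero blocks of the new $C_\bu$ are then
\[
C_{0,r-1}=-1,\qquad C_{r-1,0}=-\epsilon,\qquad C_{b,r-1-b}=-\epsilon(-1)^b\Gamma^{-1}\quad(1\le b\le r-2).
\]
In both cases $C_\bu^\top=\epsilon C_\bu$.

\begin{lem}\label{free}
Let $\overline\U$ be the algebra generated by the entries of the $A^{(a)}$, $a\ge0$, subject to \eqref{twrel} and \eqref{schur}. Then \eqref{form} defines a homomorphism $\overline\U\to\W$. It makes $\W$ a free right $\overline\U$-module, with a basis that contains $1$ and commutes with the entries of $M_{kk}$.
\end{lem}

\begin{proof}
We have $B\equiv\by(z)\Gamma\by(-z)^\top$ modulo $z^{-r}$. Since $\by_\hk$ is invertible, \eqref{schur} holds. The symmetry in \eqref{twrel} holds because $y^{(a)}$ and $y^{(b)}$ commute for $a+b<r$. For the rows of $\by$, the oscillator relations give
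\[
[A^{(a)}_{ij},\by_s]\equiv\hbar z^{-a-1}\big(G_{sj}\by_i+(-1)^aG_{is}\by_j\big)\pmod{z^{-r}}.
\]
The commutation relation in \eqref{twrel} follows from the Leibniz rule and $\Theta^\pm(G)=0$.

Write $B=\sum_cB_cz^{-c}$, and give $B_c$ and $y^{(c)}$ degree $c$ for $1\le c<r$. By \eqref{twrel} and \eqref{schur}, $\overline\U$ is spanned by ordered monomials in the entries of $(B_c)_{k\hk}$ and the independent entries of $(B_c)_{\hk\hk}$. Put $g_c=y_\hk^{(c)}\Gamma$. Up to polynomials in variables of smaller degree,
\[
(B_c)_{k\hk}=y_k^{(c)}\Gamma,\qquad(B_c)_{\hk\hk}=g_c+(-1)^c\epsilon\,g_c^\top .
\]
Together with the independent entries of $\zeta_c=g_c-(-1)^c\epsilon g_c^\top$, these elements give polynomial coordinates on $\operatorname{gr}\W$. Thus the ordered monomials in the entries of the $\zeta_c$ are a basis of $\W$ over $\overline\U$. They involve only rows of $Y$ with indices in $\hk$. Since $G_{k\hk}=0$, they commute with $M_{kk}$.
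\end{proof}

\section{Stokes Matrices and Late Coefficients}\label{stokessec}

Consider a finite-dimensional system, meromorphic at $\infty$, with a formal solution $\hat H\e^Qz^m$, where $\hat H=1+\sum H_pz^{-p}$. Assume that $Q$ and $m$ are block diagonal with scalar blocks $Q_i=u_iz^r/r+\cdots$ and $m_i$, and that the $u_i$ are distinct.

We recall the classical theory \cite{BJL}. A direction $\sigma$ is anti-Stokes if $(u_k-u_l)\e^{\ii r\sigma}>0$ for some $k,l$. For consecutive anti-Stokes directions $\sigma<\sigma'$ there is a unique solution $F_{\sigma+}=F_{\sigma'-}=H_{\sigma+}\e^Qz^m$ such that
\[
H_{\sigma+}\sim\hat H\quad\text{for}\quad\sigma-\tfrac\pi{2r}<\arg z<\sigma'+\tfrac\pi{2r}.
\]
We have $H_{(\sigma+2\pi)+}(z\e^{2\pi\ii})=H_{\sigma+}(z)$. The Stokes matrix is $S_{[\sigma]}=F_{\sigma+}^{-1}F_{\sigma-}$. The block $(l,k)$ of $S_{[\sigma]}-1$ vanishes unless $(u_k-u_l)\e^{\ii r\sigma}>0$.

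Fix $k$, such a pair $(l,\sigma)$, and $\beta<\pi/2$. All estimates below are uniform as $s\to\infty$ with $|\arg s|\le\beta$. Put $W=Q_l-Q_k$. Let $z_s$ be the root of $s+zW'(z)=0$ with $z_s\sim(s/|u_k-u_l|)^{1/r}\e^{\ii\sigma}$. It is holomorphic in $s$. Put
\[
\gamma_{l\sigma}(s)=\sqrt{2\pi/(rs)}\;z_s^{\,s}\,\e^{W(z_s)},
\]
so that
\begin{equation}\label{loggamma}
\log\gamma_{l\sigma}(s)=\frac sr\log\frac{s}{\e|u_k-u_l|}+\ii\sigma s+o(|s|).
\end{equation}

\begin{lem}\label{laplace}
Let $g$ be holomorphic for $|z|\ge z_0$, $|\arg z-\sigma|<\frac\pi{2r}$, with $g(z)=z^\kappa(g_0+o(1))$ in closed subsectors. Then
\[
\int_{z_0\e^{\ii\sigma}}^{\infty\e^{\ii\sigma}}g(z)\,\e^{W(z)}z^{s-1}\,dz=\gamma_{l\sigma}(s)\,z_s^\kappa\,(g_0+o(1)).
\]
\end{lem}

\begin{proof}
Rotate the path to the ray through $z_s$. The connecting arc on $|z|=z_0$ contributes $\e^{O(|s|)}$, which is negligible by \eqref{loggamma}. Put $z=z_s\e^x$ with $x$ real, and write $W=\sum_{a=1}^rw_az^a$. The equation for $z_s$ gives
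\[
sx+W(z)-W(z_s)=\sum_aw_az_s^a(\e^{ax}-1-ax)=-\frac sr(1+o(1))(\e^{rx}-1-rx).
\]
The last equality is uniform in $x$, because $0\le\e^{ax}-1-ax\le\e^{rx}-1-rx$. Substitute $x=t/\sqrt{|s|}$ and use $\operatorname{Re}s\ge|s|\cos\beta$. Dominated convergence reduces the integral to $\int\e^{-rsx^2/2}dx=\sqrt{2\pi/(rs)}$.
\end{proof}

The next proof starts from the classical Cauchy--Heine formula, cf.\ \cite{BIS}. Non-dominant Stokes multipliers can also be computed from late coefficients by hyperasymptotics \cite{OD}.

\begin{pro}\label{late}
Let $j,k,\tau,z_p$ be as in Theorem \ref{stokes}. Then
\[
(S_{[\tau]})_{jk}=2\pi\ii\,\Lim_pa_p,\qquad a_p=z_p^{m_k-m_j}(H_p)_{jk}/\gamma_{j\tau}(p).
\]
If $r=1$ and $u_j$ is strictly closest to $u_k$, the ordinary limit exists.
\end{pro}

\begin{proof}
Fix a large $z_0$. In each sector between consecutive anti-Stokes directions, apply Cauchy's theorem to $H_{\sigma+}z^{p-1}$ on $z_0\le|z|\le z_1$. Add the results and let $z_1\to\infty$. The outer arcs contribute $2\pi\ii H_p$, and we obtain
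\[
2\pi\ii(H_p)_{jk}=O(z_0^p)+\sum_{(l,\sigma)}I_{l\sigma}(p),
\]
\[
I_{l\sigma}(s)=\int_{z_0\e^{\ii\sigma}}^{\infty\e^{\ii\sigma}}(H_{\sigma+})_{jl}\,(S_{[\sigma]})_{lk}\,z^{m_l-m_k}\e^{Q_l-Q_k}z^{s-1}dz .
\]
The sum runs over the pairs with $\tau\le\sigma<\tau+2\pi$ and $(u_k-u_l)\e^{\ii r\sigma}>0$. By Lemma \ref{laplace} and \eqref{loggamma},
\[
2\pi\ii\,a_p=(S_{[\tau]})_{jk}+o(1)+\sum_{(l,\sigma)\ne(j,\tau)}\varphi_{l\sigma}(p)\,\rho_{l\sigma}^{\,p},\qquad
\log\rho_{l\sigma}=\frac1r\log\frac{|u_k-u_j|}{|u_k-u_l|}+\ii(\sigma-\tau).
\]
For every $\beta<\pi/2$, the function $\varphi_{l\sigma}(s)$ is holomorphic for large $s$ with $|\arg s|\le\beta$, and is bounded there by $\e^{o(|s|)}$.

If $\sigma=\tau$, then $|\rho_{l\sigma}|<1$ by the hypothesis on the segment, so that term tends to zero. In the case of the last assertion, $|\rho_{l\sigma}|<1$ for every term, and we are done.

It remains to show that $\Lim\varphi(p)\rho^p=0$ when $\theta=\operatorname{Im}\log\rho$ lies in $(0,2\pi)$. Choose $\beta$ so close to $\pi/2$ that
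\[
\cos\beta\,\log|\rho|<\min(\theta,2\pi-\theta)\sin\beta .
\]
Take $p_0$ large. Let $\mathcal C$ be the positively oriented boundary of the sector $|\arg(s-p_0+\frac12)|\le\beta$. Put $\omega_\delta(s)=s^{-\delta s}-(s+1)^{-\delta(s+1)}$. For fixed $\delta>0$ this function decays faster than any exponential in the sector. So the residue theorem gives
\[
\sum_{p\ge p_0}\omega_\delta(p)\varphi(p)\rho^p=\int_{\mathcal C}\omega_\delta(s)\,\frac{\varphi(s)\rho^s}{\e^{2\pi\ii s}-1}\,ds .
\]
By the choice of $\beta$, the fraction decays exponentially along $\mathcal C$. Also $|\omega_\delta(s)|\le2\e^{\delta\pi(|s|+1)}$, and $\omega_\delta(s)\to0$ pointwise as $\delta\to0$. Hence the integral tends to zero by dominated convergence.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Proof of Theorem \ref{main} and Proposition \ref{nogo}}

\begin{proof}[Proof of Theorem \ref{main}]
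Fix $k$ and identify $\U$ with its image under Lemma \ref{inj}. The matrix $C_\bu$ of \eqref{C} has size $(\nu-1)r+\nu\ell$. Put $m_k=M_{kk}$. By \eqref{MM},
\begin{equation}\label{mcomm}
[m_k,M_{\bu k}]=\hbar M_{\bu k},\qquad[m_k,M_{k\bu}]=-\hbar M_{k\bu},\qquad[m_k,M_{\bu\bu}]=0.
\end{equation}
The $k$-th row of $y^{(0)}$ and the $k$-th column of $x^{(0)}$ vanish. So \eqref{form} also gives
\begin{equation}\label{mweight}
[m_k,A_{ij}(z)]=-\hbar(\delta_{ik}-\delta_{jk})A_{ij}(z).
\end{equation}

\textbf{The Yangian relation.} By \eqref{mcomm},
\[
|L|(\lambda)=\lambda J_{\bu\bu}+M_{\bu\bu}-(\lambda+m_k-\hbar)^{-1}M_{\bu k}M_{k\bu},
\]
and the coefficients of this series commute with $m_k$. It satisfies \eqref{RTT} by Lemmas \ref{linear} and \ref{olsh}. The relation survives the substitution $\lambda\mapsto\lambda-m_k+\hbar$ and left multiplication by $C_\bu^{-1}$. The result is $T_k(\lambda)$.

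\textbf{A solution over $\mathcal P_k$.} Define $\Psi_p$ by \eqref{prod}, and put $h_p=-M_{k\bu}\Psi_p/p$. By \eqref{mcomm} we have $\Psi_pm_k=(m_k-\hbar)\Psi_p$ and $[m_k,h_p]=0$. Hence the columns $\Xi_0=(1,0)$ and $\Xi_p=(h_p,\Psi_p)$ satisfy
\[
C\Xi_0=0,\qquad(pJ+M)\Xi_p-J\Xi_pm_k=C\Xi_{p+1}.
\]
That is, $\sum_p\Xi_pz^{-p}z^{m_k}$ solves \eqref{pencil}. So the first $\nu$ entries of $\sum_p\Xi_pz^{-p}$ form a column $H$ with
\begin{equation}\label{col}
H'+H\,(q+m_k/z)=AH,\qquad H_k=1+O(z^{-1}),\qquad H_\hk=O(z^{-1}).
\end{equation}

\textbf{The solution lies in $\U$ and is unique.} Consider any solution of \eqref{col} with $q$ central. Put $Z=H_\hk H_k^{-1}$ and $a=A_{kk}+A_{k\hk}Z$. Then
\[
Z'+Za=A_{\hk\hk}Z+A_{\hk k},\qquad H_k'+H_k(q+m_k/z)=aH_k .
\]
Since $u_{\hk\hk}-u_k$ is invertible, the first equation determines the coefficients of $Z$ recursively. They lie in $\U$, and $a$ has weight zero. The second equation gives $a=q+m_k/z+O(z^{-2})$. So $q$ and $m_k$ are uniquely determined and lie in $\U$.

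For the solution constructed above, $m_k$ commutes with $H_k$, so $H_k'=(a-q-m_k/z)H_k$. Thus $H_k$ has coefficients in $\U$ of weight zero, and $H_\hk=ZH_k$ has coefficients in $\U$. This proves existence and \eqref{prod}, with $Q_k=\int_0^zq$.

For an arbitrary solution, the second equation expresses $(p+\operatorname{ad}m_k)(H_p)_{kk}$ through earlier coefficients. By \eqref{mweight}, the operator $p+\operatorname{ad}m_k$ is invertible on the elements of weight zero. If $\hbar\notin\mathbb Q$, it is invertible on all of $\U$. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nogo}]
In the classical limit all entries commute and the shift by $\hbar$ in \eqref{Tk} disappears. Computing the determinant of $L(\lambda-m_k)-zC$ by the two eliminations of Section \ref{diff} shows that $\chi$ is a constant multiple of
\[
\lambda^{-1}\det\big(\lambda-m_k+z(A(z)-q(z))\big).
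\]
So its coefficients lie in $\mathcal K[\lambda^{\pm1}]$.

We need two facts about $\chi$. First, label the index $\alpha\in\hk$ as $(\alpha,0)$ and conjugate $T_k$ by the diagonal matrix with entry $\lambda^{b/r}$ at $(\alpha,b)$. By \eqref{C}, $\lambda^{-1/r}T_k$ then tends to a direct sum of weighted cyclic permutations of length $r$, whose $r$-th powers are $(u_k-u_\alpha)^{-1}$. Hence $\chi$ has $N$ distinct roots, all of order $\lambda^{1/r}$. Second, \eqref{C} gives
\[
\tr T_k(\lambda)=-\sum_{\alpha\ne k}\Big(y^{(1)}_{\alpha\alpha}+\frac{x^{(1)}_{\alpha\alpha}}{c_\alpha}\Big)+O(\lambda^{-1})
=\sum_{\alpha\neq k}\frac{A^{(r-2)}_{\alpha\alpha}-A^{(r-2)}_{kk}}{u_k-u_\alpha}+O(\lambda^{-1}).
\]
The constant term is Poisson central in $\mathcal K$, by \eqref{plus}.

Suppose that $T(\lambda)=T^{(d)}\lambda^d+\cdots$, with $T^{(d)}\ne0$, has characteristic polynomial $\chi$ and satisfies the Poisson version of \eqref{RTTe}. Its eigenvalues have order $\lambda^{1/r}$ and $r\ge2$. So $d\ge1$ and $T^{(d)}$ is nilpotent. Summing \eqref{RTTe} over $i=j$ gives
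\[
(\lambda_1-\lambda_2)\{\tr T(\lambda_1),T(\lambda_2)\}=T(\lambda_2)T(\lambda_1)-T(\lambda_1)T(\lambda_2).
\]
The left side is $O(1)$ in $\lambda_1$, so $T^{(d)}$ commutes with $T(\lambda_2)$. But a matrix with distinct eigenvalues commutes with no nonzero nilpotent matrix. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{nested} and \ref{twisted}}

\begin{proof}[Proof of Theorem \ref{nested}]
Use the realization of Lemma \ref{fock}. The size of $\mathcal T_k$ is $\sum_\alpha d_\alpha=N$, and $\mathcal T_k$ satisfies \eqref{RTT} by Lemmas \ref{linear} and \ref{olsh}.

Put $\tilde V=V_0\otimes\mathcal F$ and $V'=V_0\otimes\U^+\mathbf 1$. The module $\U^+\mathbf 1$ is graded and generated by a vector satisfying \eqref{hw}, so $V'$ maps onto $V$. Hence $V'$ and $V$ are modules over the image $\mathcal B$ of $\U$. By Proposition \ref{descent} and Lemma \ref{fock}, $M_{kk}$ acts on $\tilde V^k$, $(V')^k$ and $V^k$, and it is diagonalizable with eigenvalues in $\hbar\mathbb Z$. Since $\hbar\notin\mathbb Q$, all its eigenvectors are admissible. Each eigenvector $v\in V^k$ lifts to an eigenvector $v'\in(V')^k$.

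Proposition \ref{descent} gives a solution with leading term $v'$ and coefficients in $V'$. By uniqueness in $\tilde V$, it is the solution of Proposition \ref{recursion}. Its image is the unique solution in $V$ with leading term $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Use the realization of Section \ref{twosc}. Part 2 follows from Lemmas \ref{linear}(b) and \ref{olsh}, since $C_\bu\mathcal T_k=|L|$.

For part 1, Lemma \ref{free} identifies $\mathcal B$ with $U(\mathfrak g)\otimes\overline\U$. It shows that $\tilde V=\mathcal P\otimes_{\mathcal B}V$ is a direct sum of copies of $V$, one of which is the $\mathcal B$-submodule $1\otimes V$. The entries of $M_{kk}$ lie in $\mathcal B$ and commute with the basis, so they act on each copy as they do on $V$. Thus a vector that is admissible in $V^k$ remains admissible in $\tilde V^k$. Now apply Proposition \ref{descent} to $V$ and to $\tilde V$, and Proposition \ref{recursion} to $\tilde V$.

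In part 3, $G_{kk}^{-1}M_{kk}/\hbar$ is a split Casimir operator of the subalgebra $\mathfrak o_{|k|}$ or $\mathfrak{sp}_{|k|}$ of $\mathfrak g$. The restriction of $V$ to this subalgebra is semisimple with weights in $\frac12\mathbb Z$. So the operator is diagonalizable with rational eigenvalues, and its eigenvectors are admissible because $\hbar\notin\mathbb Q$.
\end{proof}

\subsection{Proof of Theorem \ref{stokes}}

\begin{proof}
For each weight $\omega$, the matrices $A(z)$ and $H_p$ preserve the finite-dimensional space $\bigoplus_iV_{\omega+\varepsilon_i}$, whose $i$-th summand lies in the $i$-th component of $V^\nu$. On this space $Q$ and $m$ have scalar blocks. Apply Proposition \ref{late}, and substitute \eqref{prod} for $(H_p)_{jk}$.
\end{proof}

\end{document}
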